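\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\JT}{\mathcal{JT}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dk}{d_{\K}^k}
\newcommand{\n}{\overline n}
\newcommand{\m}{\overline m}
\newcommand{\tb}{\overline t}
\newcommand{\ub}{\overline u}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lim}{Lim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Kalton graphs and James spaces]{A short proof of the non-embeddability of the Kalton graphs into James spaces}
\author{Claude}
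\date{Autonomous unpublished manuscript}

\begin{abstract}
Lancien, Petitjean and Proch\'azka showed that the Kalton interlaced graphs do not equi-coarsely embed into the bidual of a quasi-reflexive space $X$, provided that $X$ and $X^*$ have equivalent asymptotically uniformly smooth norms of conjugate power types. We give a short proof of this theorem, based on iterated limits and norming functionals. The proof needs weaker assumptions: the graphs do not equi-coarsely embed into $Y^*$ as soon as $Y$ is asymptotically uniformly smooth and $Y^{**}/Y$ is reflexive. It therefore applies to the James tree space as well.
\end{abstract}

\maketitle

\section{Introduction}

To show that $c_0$ has no coarse embedding into a reflexive space, N.~Kalton \cite{Kalton} studied Lipschitz maps on the interlaced graphs $([\N]^k,\dk)$. He proved that such a map into a reflexive space sends some full subgraph to a set whose diameter is at most a fixed multiple of the Lipschitz constant. This is his property $\mathcal Q$ (see \cite[Chapter 11]{BL} for a recent account). The James space $\J$ and its dual fail property $\mathcal Q$. Nevertheless, G.~Lancien, C.~Petitjean and A.~Proch\'azka showed that neither of them contains the graphs equi-coarsely. Their general theorem \cite[Theorem 4.1]{LPP} reads as follows: if $X$ is quasi-reflexive, $p,q\in(1,\infty)$ are conjugate, $X$ has an equivalent $p$-asymptotically uniformly smooth norm and $X^*$ has an equivalent $q$-asymptotically uniformly smooth norm, then the graphs do not equi-coarsely embed into $X^{**}$. The proof combines repeated Ramsey extractions with lower and upper $\ell_p$-estimates for trees, obtained through Orlicz norms for two different renormings. Later, S.~Jackson, C.~Krause and B.~Sar\i\ \cite{JKS} found a simpler proof for $\J$ itself, which uses its basis and its summing functional. By a considerably longer reduction they also treated the James tree space $\JT$ and generalizations of it.

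The purpose of this note is to give a short proof of the general theorem of \cite{LPP}. It uses only the Hahn--Banach theorem, weak and weak$^*$ compactness, and one free ultrafilter. No subgraph is extracted, no $\ell_p$-estimate is needed, and the smoothness assumption on $X$ is never used. What we prove (Theorem \ref{general}) is that the graphs do not equi-coarsely embed into $Y^*$ when $Y$ is asymptotically uniformly smooth and $Y^{**}/Y$ is reflexive. The theorem of \cite{LPP} follows by taking $Y=X^*$ (Corollary \ref{LPPthm}).

Several ingredients are borrowed. From \cite{LPP} we keep the decomposition of a map into weak$^*$-null increments (see also \cite{BLMS}), and the idea of comparing two vertices that differ only on a block of levels where these increments are small. Our way of finding the block is a soft form of estimates in \cite{LPP} and \cite{BLPP}. Testing a norming functional on an interlaced copy of a vertex, and then taking iterated limits, is Kalton's method for reflexive spaces \cite{Kalton}. Norming functionals are also used in \cite{JKS} to exclude coarse copies of $c_0$ from quasi-reflexive spaces. The simplification comes from Lemma \ref{exchange}, which describes what remains of Kalton's exchange of limits when only $Y^{**}/Y$ is reflexive. It shows that the levels after the block cancel, so that they do not have to be estimated.

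In the last section we apply the theorem to the James spaces and recover the result of \cite{JKS} for $\JT$.

\section{Metric notions and notation}

All Banach spaces are real. We write $B_Y$ and $S_Y$ for the closed unit ball and the unit sphere of $Y$.

\subsection{Coarse embeddings}

A family of metric spaces $(M_k,d_k)_{k\in\N}$ \emph{equi-coarsely embeds} into a Banach space $Z$ if there are maps $g_k\colon M_k\to Z$ and functions $\rho,\omega\colon[0,\infty)\to[0,\infty)$, with $\lim_{t\to\infty}\rho(t)=\infty$, such that for all $k$, all $a,b\in M_k$ and all $t\ge0$,
\begin{align*}
d_k(a,b)\ge t\ &\Longrightarrow\ \|g_k(a)-g_k(b)\|\ge\rho(t),\\
d_k(a,b)\le t\ &\Longrightarrow\ \|g_k(a)-g_k(b)\|\le\omega(t).
\end{align*}
This property is not affected by an equivalent renorming of $Z$.

\subsection{The interlaced graphs}

Let $[\N]^k$ be the set of $k$-element subsets of $\N$, written as increasing tuples $\n=(n_1,\dots,n_k)$. Two distinct tuples $\m,\n$ are adjacent if
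$$m_1\le n_1\le m_2\le\dots\le m_k\le n_k,$$
or if the same holds with $\m$ and $\n$ exchanged. The associated graph distance is denoted $\dk$.

We need two facts about it. First, $\n$ is adjacent to $(n_2,\dots,n_k,t)$ for every $t>n_k$, so $k$ steps lead from $\n$ to any tuple lying to its right. Hence the diameter is at most $2k$, and Lipschitz maps on the graph are bounded. Second, for any $b\in\N$, the number of entries in $[1,b]$ changes by at most one along an edge. Hence
\begin{equation}\label{distance}
\dk(\m,\n)\ge |\m\cap[1,b]|-|\n\cap[1,b]|.
\end{equation}

\subsection{Iterated limits}

Fix a free ultrafilter $\U$ on $\N$. From now on, every limit in an integer variable is taken along $\U$. For a bounded real function $\varphi$ of integer variables $v_1<\dots<v_r$, put
$$\Lim\varphi=\lim_{v_1}\,\lim_{v_2}\cdots\lim_{v_r}\varphi(v_1,\dots,v_r).$$
Thus the largest variable is sent to infinity first. The operation $\Lim$ is linear and order preserving. In particular, if $\Lim\varphi<C$, then $\varphi$ takes a value less than $C$. Inserting variables on which $\varphi$ does not depend leaves $\Lim\varphi$ unchanged. We use the same notation for weak limits of bounded functions with values in a reflexive space.

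\section{Two lemmas on weak$^*$-null sequences}

The modulus of asymptotic uniform smoothness of a Banach space $Y$ is
$$\rb_Y(\tau)=\sup_{y\in S_Y}\ \inf_E\ \sup_{v\in B_E}\|y+\tau v\|-1\qquad(\tau\geq0),$$
where $E$ ranges over the closed finite-codimensional subspaces of $Y$. By convexity, one may use $S_E$ in place of $B_E$ when $Y$ is infinite dimensional. The norm is \emph{asymptotically uniformly smooth} (AUS) if $\rb_Y(\tau)/\tau\to0$ as $\tau\to0$. For $q\in(1,\infty)$, it is \emph{$q$-AUS} if $\rb_Y(\tau)\le c\tau^q$ for some constant $c$. A $q$-AUS norm is clearly AUS.

The first lemma is a form of the standard duality between asymptotic smoothness and weak$^*$ asymptotic convexity (compare \cite{GKL}). We include its proof.

\begin{lemma}\label{duality}
Let $x^*\in Y^*$ and let $(z_n)$ be a bounded sequence in $Y^*$ whose weak$^*$ limit along $\U$ is $0$. Then, for every $\tau>0$,
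$$\big(1+\rb_Y(\tau)\big)\lim_n\|x^*+z_n\|\ge\|x^*\|+\frac\tau2\lim_n\|z_n\|.$$
\end{lemma}

\begin{proof}
Fix $y\in S_Y$ and $\eps>0$. Choose a closed finite-codimensional subspace $E\subset\ker x^*$ such that $\|y+\tau v\|\le1+\rb_Y(\tau)+\eps$ for all $v\in B_E$. Evaluating $x^*+z_n$ at these vectors gives
\begin{equation}\label{test}
\big(1+\rb_Y(\tau)+\eps\big)\|x^*+z_n\|\ge\langle x^*+z_n,y\rangle+\tau\|z_n|_E\|.
\end{equation}
Let $w_n\in Y^*$ be a norm-preserving extension of $z_n|_E$. The sequence $(w_n-z_n)$ is bounded in the finite-dimensional space $E^\perp$, so it has a norm limit $w$ along $\U$. Then $w$ is the weak$^*$ limit of $(w_n)$, and therefore
$$\lim_n\|z_n\|\le\lim_n\|w_n\|+\|w\|\le2\lim_n\|w_n\|=2\lim_n\|z_n|_E\|.$$
Now pass to the limit in \eqref{test}, let $\eps\to0$, and take the supremum over $y$.
\end{proof}

The second lemma is the only place where we use the assumption on $Y^{**}/Y$.

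\begin{lemma}\label{exchange}
Assume that $Y^{**}/Y$ is reflexive. Let $y\colon[\N]^r\to Y^{**}$ and $z\colon[\N]^i\to Y^*$ be bounded maps, with
$$w^*\text{-}\lim_{u_i}z(u_1,\dots,u_i)=0\quad\text{for all }u_1<\dots<u_{i-1}.$$
Merge the variables $t_1<\dots<t_r$ and $u_1<\dots<u_i$ into one strictly increasing list, following a fixed pattern. Then
$$\Lim\big\langle y(t_1,\dots,t_r),z(u_1,\dots,u_i)\big\rangle$$
depends on the pattern only through the number $l$ of those variables among $t_1,\dots,t_r$ that precede $u_i$.
\end{lemma}

\begin{proof}
Let $Q\colon Y^{**}\to W=Y^{**}/Y$ be the quotient map. The first limits to be taken are those in $t_r,\dots,t_{l+1}$. They replace $y(t_1,\dots,t_r)$ by its iterated weak$^*$ limit $y_l(t_1,\dots,t_l)\in Y^{**}$ in these variables.

The next limit is the one in $u_i$. The functional
$$y^{**}\longmapsto\lim_{u_i}\langle y^{**},z(u_1,\dots,u_i)\rangle$$
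on $Y^{**}$ vanishes on $Y$, so it defines an element $\zeta(u_1,\dots,u_{i-1})$ of $W^*$, of norm at most $\sup\|z\|$. We are left with
$$\big\langle\zeta(u_1,\dots,u_{i-1}),\,Qy_l(t_1,\dots,t_l)\big\rangle.$$
Bounded subsets of $W$ and $W^*$ are relatively weakly compact, and each remaining variable occurs on just one side of this bracket. So each remaining limit can be taken inside the bracket, as a weak limit on its own side. The result is $\langle\Lim\zeta,\Lim Qy_l\rangle$, which involves the pattern only through $l$.
\end{proof}

\section{The general result}

\begin{theorem}\label{general}
Let $Y$ be a Banach space with an AUS norm, and assume that $Y^{**}/Y$ is reflexive. For every $N\in\N$ there is $k\in\N$ such that, for every $1$-Lipschitz map $f\colon([\N]^k,\dk)\to Y^*$, there exist $\m,\n\in[\N]^k$ with
$$\dk(\m,\n)\ge N\quad\text{and}\quad\|f(\m)-f(\n)\|<3.$$
Consequently, the family $([\N]^k,\dk)_{k\in\N}$ does not equi-coarsely embed into $Y^*$.
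\end{theorem}

Recall that $X$ is \emph{quasi-reflexive} if $X^{**}/X$ is finite dimensional. The following corollary contains \cite[Theorem 4.1]{LPP}.

\begin{cor}\label{LPPthm}
Let $X$ be a quasi-reflexive Banach space such that $X^*$ has an equivalent AUS norm, for instance a $q$-AUS norm with $q\in(1,\infty)$. Then $([\N]^k,\dk)_{k\in\N}$ does not equi-coarsely embed into $X^{**}$.
\end{cor}

\begin{proof}
Let $Y$ be $X^*$ with an equivalent AUS norm. Since $X^{***}=X^*\oplus X^\perp$ and $X^\perp\cong(X^{**}/X)^*$, the space $Y^{**}/Y$ is finite dimensional. So Theorem \ref{general} applies to $Y$, and $Y^*$ is isomorphic to $X^{**}$.
\end{proof}

Here is the plan of the proof. We write $f$ as a constant plus $k$ weak$^*$-null increments. By Lemma \ref{duality}, the increments are small on average, hence small on some block of $N$ consecutive levels. We take two vertices that differ only on this block, choose a functional norming the difference of their images, and test it on an interlaced copy of the pair. Passing to the copy costs at most $2$. In the limit, the block contributes less than $1$, and the later levels contribute nothing by Lemma \ref{exchange}.

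\begin{proof}[Proof of Theorem \ref{general}]
Given $N$, choose first $\tau>0$ and then a multiple $k$ of $N$ so that
\begin{equation}\label{choice}
\frac{2\rb_Y(\tau)}{\tau}+\frac{2}{\tau k}<\frac1{2N}.
\end{equation}
Let $f\colon[\N]^k\to Y^*$ be $1$-Lipschitz, and hence bounded. Put $f_k=f$ and, for $i=k,\dots,1$, define
\begin{align*}
f_{i-1}(n_1,\dots,n_{i-1})&=w^*\text{-}\lim_{n_i}f_i(n_1,\dots,n_i),\\
z_i(n_1,\dots,n_i)&=f_i(n_1,\dots,n_i)-f_{i-1}(n_1,\dots,n_{i-1}),\\
K_i&=\Lim\|z_i(n_1,\dots,n_i)\|.
\end{align*}
When $f_i$ or $z_i$ is applied to a longer tuple, only the first $i$ entries are read. Thus $f=f_0+\sum_{i=1}^kz_i$, where $f_0$ is a constant and each $z_i$ is bounded and weak$^*$-null in its $i$-th variable.

Below, $\tb=(t_1,t_2,\dots)$ and $\tb'=(t_1',t_2',\dots)$ are finite tuples of variables, always ordered as
$$t_1<t_1'<t_2<t_2'<\cdots.$$

\medskip\noindent
\emph{Step 1: finding a block of small increments.}
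For $0\le i\le k$, let
$$D_i=\Lim\|f_i(\tb)-f_i(\tb')\|.$$
Then $D_0=0$, and $D_k\le1$ because interlaced $k$-tuples are adjacent. Fix $i\ge1$ and the variables preceding $t_i$, and put $x^*=f_{i-1}(\tb)-f_{i-1}(\tb')$. We have
$$f_i(\tb)-f_i(\tb')=x^*+z_i(\tb)-z_i(\tb'),$$
so the weak$^*$ lower semicontinuity of the norm gives
$$\lim_{t_i}\lim_{t_i'}\|f_i(\tb)-f_i(\tb')\|\ge\lim_{t_i}\|x^*+z_i(\tb)\|\ge\|x^*\|.$$
Taking the remaining limits, we get $D_i\ge D_{i-1}$. In particular $D_i\le1$ for all $i$. If instead we apply Lemma \ref{duality} to the middle term before taking the remaining limits, we get
$$\big(1+\rb_Y(\tau)\big)D_i\ge D_{i-1}+\frac\tau2K_i.$$
Hence $\frac\tau2K_i\le D_i-D_{i-1}+\rb_Y(\tau)$. Summing over $i$ and using \eqref{choice}, we obtain
$$\sum_{i=1}^kK_i\le\frac2\tau\big(1+k\rb_Y(\tau)\big)<\frac{k}{2N}.$$
So there is $j\in\{0,N,\dots,k-N\}$ such that
\begin{equation}\label{block}
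\sum_{i=j+1}^{j+N}K_i<\frac12.
\end{equation}

\medskip\noindent
\emph{Step 2: comparing two vertices that differ on this block.}
To each $\tb\in[\N]^{k+N}$ we associate the two $k$-tuples
\begin{align*}
\m&=(t_1,\dots,t_j,\ \ t_{j+1},\dots,t_{j+N},\ \ t_{j+2N+1},\dots,t_{k+N}),\\
\n&=(t_1,\dots,t_j,\ \ t_{j+N+1},\dots,t_{j+2N},\ \ t_{j+2N+1},\dots,t_{k+N}).
\end{align*}
By \eqref{distance} with $b=t_{j+N}$, we have $\dk(\m,\n)\ge N$. Choose $y(\tb)\in B_{Y^{**}}$ with
$$\|f(\m)-f(\n)\|=\langle y(\tb),f(\m)-f(\n)\rangle.$$
Let $\m'$ and $\n'$ be formed from $\tb'$ in the same way. Then $\m'$ is adjacent to $\m$ and $\n'$ is adjacent to $\n$, so
\begin{align*}
\|f(\m)-f(\n)\|&\le2+\langle y(\tb),f(\m')-f(\n')\rangle\\
&=2+\sum_{i=1}^k\langle y(\tb),z_i(\m')-z_i(\n')\rangle.
\end{align*}
We apply $\Lim$ to each term of the sum.
\begin{itemize}
\item If $i\le j$, the term is identically $0$.
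\item If $j<i\le j+N$, the term is at most $\|z_i(\m')\|+\|z_i(\n')\|$, so its iterated limit is at most $2K_i$.
\item If $i>j+N$, then $m_i'$ and $n_i'$ are the same variable $t_{i+N}'$, which is preceded by exactly $i+N$ unprimed variables. Apply Lemma \ref{exchange} to $y$ and $z_i$, with $(u_1,\dots,u_i)$ equal first to $(m_1',\dots,m_i')$ and then to $(n_1',\dots,n_i')$. It gives
$$\Lim\langle y(\tb),z_i(\m')\rangle=\Lim\langle y(\tb),z_i(\n')\rangle,$$
so the iterated limit of the term is $0$.
\end{itemize}
Together with \eqref{block}, this yields
$$\Lim\|f(\m)-f(\n)\|\le2+2\sum_{i=j+1}^{j+N}K_i<3.$$
Hence $\|f(\m)-f(\n)\|<3$ for some $\tb$, which proves the first assertion.

Finally, suppose that maps $g_k\colon[\N]^k\to Y^*$ form an equi-coarse embedding with control functions $\rho$ and $\omega$, and let $L>\omega(1)$. Since $\dk$ is a graph distance, each $g_k/L$ is $1$-Lipschitz. The first assertion then gives $\rho(N)<3L$ for every $N$, a contradiction.
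\end{proof}

\begin{remark}
The smoothness assumption cannot be removed from Theorem \ref{general} or from Corollary \ref{LPPthm}. Indeed, by an example of P.~Motakis \cite[Proposition 4.3]{LPP}, some quasi-reflexive space contains the interlaced graphs equi-Lipschitzly.
\end{remark}

\section{The James spaces and the James tree space}

For $p\in(1,\infty)$, let $\J_p$ be the space of null sequences of finite $p$-variation, so that $\J=\J_2$. It is quasi-reflexive, and both $\J_p$ and $\J_p^*$ have equivalent AUS norms (see \cite[Section 5]{LPP}). Theorem \ref{general}, applied to these renormings of $\J_p^*$ and $\J_p$, gives \cite[Corollary 5.3]{LPP}.

\begin{cor}
For $p\in(1,\infty)$, the family $([\N]^k,\dk)_{k\in\N}$ equi-coarsely embeds neither into $\J_p$ nor into $\J_p^*$.
\end{cor}

The James tree space $\JT$ \cite{James} consists of the real functions $x$ on the dyadic tree for which
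$$\|x\|^2=\sup\sum_{i=1}^n\Big(\sum_{s\in S_i}x(s)\Big)^2<\infty,$$
the supremum being over finite families of disjoint segments $S_1,\dots,S_n$. Let $\B\subset\JT^*$ be the closed linear span of the coordinate functionals $e_s^*$. By \cite{LS}, $\JT$ is canonically the dual of $\B$, and $\B^{**}/\B$ is isomorphic to a Hilbert space. We obtain a short proof of the following result.

\begin{cor}[Jackson, Krause and Sar\i\ \cite{JKS}]
The family $([\N]^k,\dk)_{k\in\N}$ does not equi-coarsely embed into $\JT$.
\end{cor}

\begin{proof}
By Theorem \ref{general}, it suffices to check that $\B$ is AUS. Let $P_n$ be the projection of $\JT$ onto the nodes of length at most $n$. The norm of $P_nx$ can be computed with segments made of such nodes, and the norm of $x-P_nx$ with segments made of longer nodes. Hence
$$\|x\|^2\ge\|P_nx\|^2+\|x-P_nx\|^2.$$
Let $y$ be a linear combination of the $e_s^*$ with $|s|\le n$, and let $v$ belong to the finite-codimensional subspace of $\B$ that annihilates the range of $P_n$. For every $x\in\JT$,
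$$\langle y+v,x\rangle=\langle y,P_nx\rangle+\langle v,x-P_nx\rangle\le\big(\|y\|^2+\|v\|^2\big)^{1/2}\|x\|.$$
As $n$ varies, such vectors $y$ are dense in $\B$. Therefore $\rb_\B(\tau)\le\sqrt{1+\tau^2}-1\le\tau^2/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} F.~Baudier and G.~Lancien, \emph{Asymptotic and nonlinear geometries of Banach spaces and their interactions}, arXiv:2512.00817.

\bibitem{BLMS} F.~Baudier, G.~Lancien, P.~Motakis and Th.~Schlumprecht, \emph{A new coarsely rigid class of Banach spaces}, J. Inst. Math. Jussieu \textbf{20} (2021), 1729--1747; arXiv:1806.00702.

\bibitem{BLPP} B.~M.~Braga, G.~Lancien, C.~Petitjean and A.~Proch\'azka, \emph{On Kalton's interlaced graphs and nonlinear embeddings into dual Banach spaces}, J. Topol. Anal. \textbf{15} (2023), 467--494; arXiv:1909.12132.

\bibitem{GKL} G.~Godefroy, N.~J.~Kalton and G.~Lancien, \emph{Szlenk indices and uniform homeomorphisms}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3895--3918.

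\bibitem{JKS} S.~Jackson, C.~Krause and B.~Sar\i, \emph{On coarse geometry of separable dual Banach spaces}, arXiv:2501.01561.

\bibitem{James} R.~C.~James, \emph{A separable somewhat reflexive Banach space with nonseparable dual}, Bull. Amer. Math. Soc. \textbf{80} (1974), 738--743.

\bibitem{Kalton} N.~J.~Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. \textbf{58} (2007), 393--414.

\bibitem{LPP} G.~Lancien, C.~Petitjean and A.~Proch\'azka, \emph{On the coarse geometry of James spaces}, Canad. Math. Bull. \textbf{63} (2020), 77--93; arXiv:1805.05171.

\bibitem{LS} J.~Lindenstrauss and C.~Stegall, \emph{Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable}, Studia Math. \textbf{54} (1975), 81--105.

\end{thebibliography}

\end{document}
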